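\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\fm}{\mathfrak m}
\newcommand{\tA}{{}^t\!A}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ini}{in}

\newtheorem*{theorem}{Main theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Monomial maps in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which monomial maps have an algebraically stable model. On smooth or $\QQ$-factorial models there is a second obstruction, given by the traces of the powers of the matrix, which no ramified cover removes. It is the only obstruction in dimension three when the spectrum is real. We also exhibit a monomial map that has a stable $\QQ$-factorial model but no toric one.
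\end{abstract}

\maketitle

\section*{Introduction}

Let $\psi:X\dashrightarrow X$ be a dominant rational map of a normal complex projective variety, and let $H$ be an ample divisor. The first dynamical degree
$$\lambda_1(\psi)=\lim_n\big((\psi^n)^*H\cdot H^{\dim X-1}\big)^{1/n}$$
is a birational invariant of $\psi$ (see \cite{Da}). Computing it becomes a matter of linear algebra once pull-back commutes with iteration, and this is the purpose of the following notion.

\begin{definition}
The map $\psi$ is \emph{algebraically stable} (AS) if no iterate of $\psi$ sends a prime divisor into the indeterminacy set of $\psi$.
\end{definition}

For smooth or $\QQ$-factorial $X$, this is the usual condition $(\psi^n)^*=(\psi^*)^n$ on $\Pic(X)_\QQ$.

A matrix $A=(a_{ij})\in M(d,\ZZ)$ with $\det A\ne0$ defines the monomial map
$$f_A(x_1,\dots,x_d)=\Big(\prod_jx_j^{a_{1j}},\dots,\prod_jx_j^{a_{dj}}\Big)$$
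of the torus $T=(\CC^*)^d\subset\PP^d$. Its first dynamical degree is the spectral radius $\lambda$ of $A$ \cite{HP}. We call an eigenvalue \emph{dominant} if its modulus is $\lambda$.

A \emph{lift} of $f_A$ consists of a normal projective variety $X$ and dominant rational maps $\pi:X\dashrightarrow\PP^d$ and $\psi:X\dashrightarrow X$ with $\pi\circ\psi=f_A\circ\pi$. We speak of a \emph{ramified cover} when $\dim X=d$. This includes all birational models, and in that case $\lambda_1(\psi)=\lambda$ by \cite{DN}.

For $d=2$, Favre \cite{Fa} showed that $f_A$ becomes AS on a toric surface unless its eigenvalues have irrational argument, and that in this last case no ramified cover is stable. He also asserted that, in the favourable cases, a smooth stable surface is obtained by passing to a ramified cover. Jonsson and Wulcan found a gap in that argument \cite[Remark 3.1]{JW}.

In higher dimension, stable simplicial toric varieties were constructed for $f_A$ under hypotheses such as a positive simple spectrum \cite{JW,LW}, and for an iterate when there is only one dominant eigenvalue, counted with multiplicity \cite{JW,L1}. They do not exist when the dominant eigenvalues form one simple conjugate pair of irrational argument \cite{L1,LW}. Diagonalizable $3\times3$ matrices are studied in \cite{L2}. Non-toric models were considered recently by Kuznetsova \cite{Ku}, who excludes all smooth birational models when $A\in SL(3,\ZZ)$ has an irreducible characteristic polynomial and non-real dominant eigenvalues.

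We say that $A$ is of \emph{Perron type} if $d\ge2$, its characteristic polynomial is irreducible over $\QQ$, and $\lambda$ is its only dominant eigenvalue. Our result is the following.

\begin{theorem}
Let $A\in M(d,\ZZ)$ have nonzero determinant and spectral radius $\lambda$.
\begin{enumerate}
\item Suppose that all dominant eigenvalues have their argument in $\pi\QQ$. Then $f_A$ itself is AS on a projective toric compactification $X$ of $T$. Moreover $f_A^*$ preserves $\Pic(X)_\QQ$, and $(f_A^n)^*=(f_A^*)^n$ on this space.

Some iterate of $f_A$ lifts through an isogeny to an AS map of $(\PP^1)^d$, and $f_A$ has an AS lift $\psi$ to some $(\PP^1)^r$ with $\lambda_1(\psi)=\lambda$.

\item Otherwise no iterate $f_A^n$ has an AS lift $\psi$ with $\lambda_1(\psi)=\lambda^n$, whatever the dimension and the singularities of the variety. In particular, no iterate is AS on a ramified cover.

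\item Suppose that $A$ is of Perron type, and that $f_A$ is AS on a $\QQ$-factorial ramified cover $X$. Then $A$ has the same nonzero eigenvalues, with multiplicities, as a primitive nonnegative rational matrix. This matrix is integral if $X$ is smooth. In particular
$$\tr A^n\ge0\quad\text{for all }n\ge1.$$

\item Suppose that $d=3$ and that the spectrum of $A$ is real. If $A$ is of Perron type and $\tr A<0$, then $f_A$ is not AS on any $\QQ$-factorial ramified cover. In all other cases, it is AS on a projective toric compactification of $T$ with quotient singularities.
\end{enumerate}
\end{theorem}

Statements (1) and (2) extend Favre's dichotomy to all matrices in all dimensions. Our models are not required to dominate $\PP^d$; from dimension three on, stabilizing by refining a given fan is a different problem \cite{L2}. Statement (3) shows that the singularities in (1) cannot be removed in general. Smooth stable covers do exist in dimension two (Example~\ref{ex:two}), but in dimension three they may fail to exist even when the spectrum is real and simple.

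\begin{remark}
On a simplicial toric variety, the matrix in (3) has size $d$ and comes from an invariant simplicial cone. This toric obstruction is not new: see the example with eigenvalues of mixed signs in \cite[Example 6.3]{JW}. What is new in (3) is that $X$ is arbitrary. The general case does not reduce to the toric one, since Example~\ref{ex:nontoric} gives a map that has a stable $\QQ$-factorial model but no toric one.

The conclusion of (3) can be expressed by explicit trace inequalities, by the work of Boyle--Handelman \cite{BH} and Kim--Ormes--Roush \cite{KOR}. We do not know whether it is always sufficient for the existence of a stable $\QQ$-factorial model. Thus our classification is complete for normal models, but only partial for $\QQ$-factorial and smooth ones.
\end{remark}

The proofs rest on the Perron--Frobenius theorem. The idea of letting the map act on the divisors at infinity through a nonnegative matrix appears in \cite{Ku}, and that of studying the centre of an invariant valuation comes from \cite{FJ}. After some preliminaries we treat the different cases in turn, and we end with examples.

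\section{Valuations and toric varieties}

Put $N=\ZZ^d$, let $M$ be its dual, and write $x^m$ for the character of $T$ given by $m\in M$. We abbreviate $f_A$ to $f$, so that $f^*x^m=x^{\tA m}$.

Valuations are real valued and trivial on $\CC^*$. For a valuation $v$ of $\CC(X)$ we set $\psi_*v=v\circ\psi^*$. If $\psi$ is regular at the centre of $v$, it sends this centre to that of $\psi_*v$. Stability means that $\psi$ is regular at the centre of $\psi^n_*\ord_E$, for every prime divisor $E$ and every $n\ge0$.

On a lift of $f$, we view the $x^m$ as functions on $X$. We define $t(v)\in N_\RR$ by $\langle m,t(v)\rangle=v(x^m)$, and we write $t(E)=t(\ord_E)$. Then $t(\psi_*v)=A\,t(v)$. Only finitely many prime divisors have $t(E)\neq0$. Their vectors $t(E)$ generate $N_\RR$ as a convex cone, since otherwise a nonconstant monomial would be regular on $X$.

For toric varieties we follow \cite{Fu}. Cones are rational, polyhedral and strictly convex, and $U_\sigma$ is the affine variety of the cone $\sigma$. A finite family $\cC$ of cones is \emph{invariant} if $A$ maps each of its members into a member. A complete projective fan $\Delta$ is \emph{adapted} to $\cC$ if:
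\begin{itemize}
\item $\cC\subset\Delta$, and every ray of $\Delta$ lies in a cone of $\cC$;
\item every function on the ray generators that is linear on each cone of $\cC$ is linear on each cone of $\Delta$.
\end{itemize}

\begin{lemma}\label{l:crit}
If $\Delta$ is adapted to an invariant family $\cC$, then $f$ is AS on the toric variety $X$ of $\Delta$. Moreover $f^*$ preserves $\Pic(X)_\QQ$, and $(f^n)^*=(f^*)^n$ on this space.
\end{lemma}

\begin{proof}
A hypersurface of $T$ is mapped onto a hypersurface of $T$. For any other prime divisor $E$, the vector $A^nt(E)$ lies in a cone $C\in\cC$. The centre of $f^n_*\ord_E$ then belongs to $U_C$, where $f$ is regular.

An invariant $\QQ$-Cartier divisor is given by a function $h$ that is linear on the cones of $\Delta$. Its pull-back by $f^n$ is the Weil divisor given by the values of $h\circ A^n$ on the ray generators. As $h\circ A$ is linear on each cone of $\cC$, the pull-back by $f$ is $\QQ$-Cartier, and its support function equals $h\circ A$ on all these cones. It remains to iterate.
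\end{proof}

For instance, suppose that $A$ or $-A$ is nonnegative in a basis of $N_\QQ$. The lemma then applies to the fan of orthants of this basis, with $\cC$ formed by the positive and the negative orthant. For a basis of $N$, the variety is $(\PP^1)^d$.

\begin{lemma}\label{l:fan}
Let $C_1,\dots,C_s$ be cones that generate $N_\RR$ as a convex cone. Suppose that there are linear forms $\ell_1,\dots,\ell_s$ such that, on $C_j\setminus\{0\}$, we have $\ell_j>0$ and $\ell_j>\ell_i$ for all $i\ne j$. Then there is a fan adapted to $\{C_1,\dots,C_s\}$. It is simplicial if the $C_j$ are.
\end{lemma}

\begin{proof}
The cones meet only at $0$. Let $G$ be the set of their ray generators, and $L$ the space of functions on $G$ that are linear on each $C_j$. Let $h_0\in L$ be equal to $\ell_j$ on $C_j$.

For a rational $h\in L$ close to $h_0$, consider the convex hull of the points $u/h(u)$, $u\in G$. It contains $0$ in its interior, and each $C_j\cap\{h=1\}$ is one of its faces. The cones over its faces therefore form a complete projective fan $\Delta$ which contains the $C_j$ and has no other rays.

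For $J\subset G$, let $L_J\subset L$ consist of the functions whose restriction to $J$ is linear. Choose $h$ outside all those $L_J$ that differ from $L$. If $J$ is the set of generators of a cone of $\Delta$, then $h\in L_J$, so $L_J=L$. Hence $\Delta$ is adapted. If the $C_j$ are simplicial, then $L=\RR^G$, and $J$ is linearly independent.
\end{proof}

Such forms $\ell_j$ exist whenever the $C_j$ are close enough to pairwise distinct rays: take the scalar products with the unit vectors of these rays.

\section{The case of rational arguments}

We prove (1). The condition on the arguments is familiar from the theory of invariant polyhedral cones \cite{TS}, and we start with a standard construction of such cones (compare \cite{Li}).

Let $B$ be an automorphism of a $\QQ$-vector space, with an algebraically simple eigenvalue $\mu>0$ that exceeds the modulus of all the others. There are then an eigenvector $w$ and a linear form $\ell$ with $\ell(w)=1$ and $\mu^{-n}B^nu\to\ell(u)w$ for all $u$. Call a cone $\sigma$ \emph{good} if $w$ is an interior point of $\sigma$ and $\ell>0$ on $\sigma\setminus\{0\}$. The cones $B^n\sigma$ then shrink to the ray $\RR_+w$. For large $n$, the cone $\sigma+B\sigma+\dots+B^{n-1}\sigma$ is good and $B$-invariant. Applying powers of $B$ to it, we obtain good invariant cones arbitrarily close to $\RR_+w$.

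Decompose the $\QQ[A]$-module $N_\QQ$ into summands $\QQ[z]/(P^e)$ with $P$ irreducible. Gather the summands that carry no dominant eigenvalue, and attach them to one of the others. Then $N_\QQ$ is a direct sum of modules
\begin{equation}\label{e:block}
V=(F\oplus R)\oplus F^{e-1}.
\end{equation}
Here $F=\QQ(\alpha)$ is a number field in which $\alpha$ has a conjugate of modulus $\lambda$, and $R$, possibly zero, has spectral radius less than $\lambda$. The action is
$$A(u_1,r,u_2,\dots,u_e)=\big(\alpha u_1,\,Ar,\,\alpha(u_1+u_2),\dots,\alpha(u_{e-1}+u_e)\big).$$
Let $p:F\oplus R\to F$ be the projection.

\begin{proposition}\label{p:toric}
There is a fan adapted to an invariant family.
\end{proposition}

\begin{proof}
By taking the product of the fans and the union of the families, we may assume that $N_\QQ=V$.

Let $k\ge1$ be minimal such that $\alpha^k=\lambda^k$ in every embedding $F\to\CC$ for which $|\alpha|=\lambda$. Put $K=\QQ(\alpha^k)$. All conjugates of $\alpha^k$ other than $\lambda^k$ have smaller modulus. So the construction above applies to $A^k$ on $K\oplus R$. Let $w\in K_\RR$ be the eigenvector, and let $\sigma\subset(K\oplus R)_\RR$ be a good $A^k$-invariant cone.

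The embeddings of $F$ in which $w$ is nonzero are exactly those with $|\alpha|=\lambda$. By the minimality of $k$, the vector $A^jw$ is a positive multiple of $w$ only if $k$ divides $j$. There are thus two possibilities.
\begin{itemize}
\item The $2k$ rays $\pm\RR_+A^jw$, $0\le j<k$, are distinct. We then let $\cC'$ be the family of the cones $\pm A^j\sigma$, $0\le j<k$.
\item The integer $k$ is even and $A^{k/2}w\in\RR_-w$. We then let $\cC'$ be the family of the cones $A^j\sigma$, $0\le j<k$.
\end{itemize}
In both cases $\cC'$ is invariant, and its cones are close to pairwise distinct rays when $\sigma$ is close to $\RR_+w$.

The convex cone generated by $\cC'$ contains $A^j\sigma$ and $-A^jw$, hence the subspace $A^j(K\oplus R)_\RR$. These subspaces span $(F\oplus R)_\RR$. So Lemma~\ref{l:fan} gives a fan $\Delta'$ in $(F\oplus R)_\RR$ adapted to $\cC'$. In the same way it gives a fan $\Delta''$ in $F_\RR$ adapted to $\{pC:C\in\cC'\}$.

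The product fan $\Delta'\times(\Delta'')^{e-1}$ is adapted to the family of the cones $C\times(pC)^{e-1}$, $C\in\cC'$. This family is invariant: if $AC\subset C'$, then by convexity $A$ maps $C\times(pC)^{e-1}$ into $C'\times(pC')^{e-1}$.
\end{proof}

Together with Lemma~\ref{l:crit}, this proves the first part of (1). The next statement is a variation on Handelman's work on eventually positive matrices \cite{Ha}.

\begin{proposition}\label{p:iterate}
There are $n\ge1$ and a sublattice $N'\subset N$ of finite index such that $A^n$ preserves $N'$ and has a nonnegative matrix in some basis of $N'$.
\end{proposition}

\begin{proof}
Replace $A$ by a power whose only dominant eigenvalue is positive, and work in one module \eqref{e:block} for this power. Good cones now exist in both $F_\RR$ and $(F\oplus R)_\RR$. Fix an invariant lattice $\Lambda_R\subset R$. Then
$$\Lambda=(\ZZ[\alpha]\oplus\Lambda_R)\oplus\ZZ[\alpha]^{e-1}$$
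is an invariant lattice in $V$.

Take long generators of a good simplicial cone in $F_\RR$. Round them to elements of $\ZZ[\alpha]$ that are congruent modulo $\det A$ to a basis of $\ZZ[\alpha]$. We obtain a basis $b''$ of $F$ which generates a good cone $\sigma''$ and a sublattice of index prime to $\det A$. Choose in the same way a basis $b'$ of $F\oplus R$ in $\ZZ[\alpha]\oplus\Lambda_R$, generating a good cone $\sigma'$.

For large $n$ we have $A^n\sigma'\subset\sigma'$, $\alpha^n\sigma''\subset\sigma''$ and $\alpha^np\sigma'\subset\sigma''$. The blocks of $A^n$ below the diagonal are $\alpha^n$ or $\alpha^np$, multiplied by binomial coefficients. So $A^n$ is nonnegative in the basis $(b',b'',\dots,b'')$.

This basis generates a sublattice $\Lambda'\subset\Lambda$ whose index $q$ is prime to $\det A$. For sufficiently divisible $n$, the map $A^n$ is the identity on $\Lambda/q\Lambda$, and therefore preserves $\Lambda'$. We take for $N'$ a multiple of the direct sum of the lattices $\Lambda'$.
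\end{proof}

Let $B$ be this nonnegative matrix, and let $h:(\CC^*)^d\to T$ be the isogeny given by $N'\subset N$. Then $h\circ f_B=f^n\circ h$, and $f_B$ is AS on $(\PP^1)^d$. Now define, on $((\CC^*)^d)^n$,
$$\psi(y_1,\dots,y_n)=(f_B(y_n),y_1,\dots,y_{n-1}),\qquad \pi(y_1,\dots,y_n)=\prod_{j=1}^nf^{j-1}(h(y_j)).$$
Then $\pi$ is surjective and $\pi\circ\psi=f\circ\pi$. The matrix of $\psi$ is nonnegative, with spectral radius $\lambda$. Thus $\psi$ is AS on $(\PP^1)^{nd}$ and $\lambda_1(\psi)=\lambda$. The proof of (1) is complete.

\section{The case of an irrational argument}

Statement (2) follows from the next proposition, applied to the powers of $A$.

\begin{proposition}\label{p:pf}
If $f$ has an AS lift $\psi:X\dashrightarrow X$ with $\lambda_1(\psi)=\lambda$, then all dominant eigenvalues of $A$ have their argument in $\pi\QQ$.
\end{proposition}

\begin{proof}
Let $S$ be the finite set of prime divisors $E$ with $t(E)\ne0$. We shall build a nonnegative matrix indexed by $S$. Weil divisors cannot be pulled back on $X$, so we use an extension theorem instead.

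Fix $E\in S$, and let $\xi$ be the centre of $v=\psi_*\ord_E$. Let $W$ be the real vector space with basis the prime divisors through $\xi$. Let $W_0\subset W$ be the subspace spanned by the principal divisors of the normal local ring $\cO_{X,\xi}$.

Since $v$ vanishes on the units of this ring, it defines a linear form on $W_0$. By normality, this form is nonnegative on the effective rational elements of $W_0$. It is then nonnegative on all effective elements of $W_0$, as these are nonnegative combinations of rational ones. Every element of $W$ is bounded above and below by elements of $W_0$. By the extension theorem of M.~Riesz, the form extends to a linear form on $W$ that is nonnegative on effective divisors. In other words, there are numbers $b_{EE'}\ge0$ such that
\begin{equation}\label{e:b}
\ord_E(\psi^*g)=\sum_{E'\ni\xi}b_{EE'}\ord_{E'}(g)\qquad\text{for all }g\in\CC(X)^*.
\end{equation}
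Put $b_{EE'}=0$ if $\xi\notin E'$, and let $B=(b_{EE'})_{E,E'\in S}$.

By \eqref{e:b} with $g=x^m$, the injective map $M_\RR\to\RR^S$, $m\mapsto(\langle m,t(E)\rangle)_E$, intertwines $\tA$ and $B$. So every eigenvalue of $A$ is an eigenvalue of $B$.

We now bound the spectral radius of $B$. Let $H$ be an effective ample Cartier divisor whose support contains all the members of $S$. Write $h_n(E')$ for the coefficient of $E'$ in $(\psi^n)^*H$.

Take $E$ and $\xi$ as above. By stability, $\psi^n$ is regular at $\xi$. If $g$ is a local equation of $H$ at $\psi^n(\xi)$, then $h_n(E')=\ord_{E'}(\psi^{n*}g)$ for all $E'\ni\xi$, and $h_{n+1}(E)=\ord_E(\psi^*\psi^{n*}g)$. Hence \eqref{e:b} gives
$$h_{n+1}(E)\ge\sum_{E'\in S}b_{EE'}h_n(E').$$
Since $h_0\ge1$ on $S$, the sum of the entries in row $E$ of $B^n$ is at most
$$h_n(E)\le(\psi^n)^*H\cdot H^{\dim X-1}.$$
So the spectral radius of $B$ is at most $\lambda_1(\psi)=\lambda$.

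The dominant eigenvalues of $A$ are thus eigenvalues of maximal modulus of the nonnegative matrix $B$. By the Perron--Frobenius theorem, each of them is $\lambda$ times a root of unity.
\end{proof}

\section{The case of a matrix of Perron type}

Let $A$ be of Perron type, and let $w$, $\ell$ satisfy $\ell(w)=1$ and $\lambda^{-n}A^nu\to\ell(u)w$ for all $u$.

An embedding of $\QQ(\lambda)$ that fixes $\lambda^n$ also fixes $\lambda$, because the other conjugates of $\lambda$ have smaller modulus. So all powers of $A$ are of Perron type, and none of them preserves a proper nonzero rational subspace. In particular, $\langle m,w\rangle\ne0$ for $m\in M\setminus\{0\}$, and $\ell(u)\ne0$ for $u\in N\setminus\{0\}$.

\begin{lemma}\label{l:per}
If $Z\subset T$ is an irreducible subvariety with $0<\dim Z<d$, then $f^n(Z)\ne Z$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The tropicalization of $Z$ is a nonempty finite union of rational cones of dimension $\dim Z$. That of $f^n(Z)$ is its image under $A^n$ (see \cite[Chapter 3]{MS}). If $f^n(Z)=Z$, then $A^n$ permutes the linear spans of these cones, and some power of $A$ preserves one of them.
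\end{proof}

The reduction of ramified covers to isogenies follows Favre's approach in dimension two \cite{Fa}.

\begin{lemma}\label{l:cover}
Every lift $\psi$ of $f$ to a ramified cover $X$ is birationally conjugate to $f_{A'}$, for an integral matrix $A'$ conjugate to $A$ over $\QQ$.
\end{lemma}

\begin{proof}
Let $\pi:T'\to T$ be the normalization of $T$ in $\CC(X)$. Then $\psi$ is a morphism of $T'$. It is finite and surjective, since $\pi\circ\psi=f\circ\pi$ is finite.

Suppose that $\pi$ is ramified along a prime divisor $E'$, and choose a prime divisor $E$ with $\psi(E)=E'$. Then $f\circ\pi$ is ramified along $E$, and so is $\pi$, because $f$ is \'etale. Thus each component of the branch divisor of $\pi$ is the image under $f$ of some component. So $f$ permutes these components, and Lemma~\ref{l:per} shows that there are none.

By purity of the branch locus, $\pi$ is \'etale. Hence $T'$ is a torus and $\pi$ is an isogeny. The map $\psi$ is then a monomial map $f_{A'}$ followed by a translation, with $A'$ conjugate to $A$ over $\QQ$. As $1$ is not an eigenvalue of $A'$, the map $\psi$ has a fixed point, which we take as the origin.
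\end{proof}

Statement (3) is therefore a consequence of the following.

\begin{proposition}\label{p:trace}
Suppose that $f$ is AS on a $\QQ$-factorial projective variety $X$ birational to $T$. Then there is a primitive nonnegative rational matrix $B$, of some size $r\ge d$, such that
$$\det(z-B)=z^{r-d}\det(z-A).$$
It is integral if $X$ is smooth, and $r=d$ if $X$ is a toric compactification of $T$.
\end{proposition}

\begin{proof}
Let $v$ be the valuation given by $v(\sum a_mx^m)=\min\{\langle m,w\rangle:a_m\ne0\}$. It satisfies $f_*v=\lambda v$. Distinct monomials have distinct values. So the residue field of $v$ is $\CC$, and its centre is a closed point $\xi\in X$. Put $\cO=\cO_{X,\xi}$, with maximal ideal $\fm$.

\smallskip
\emph{Step 1: $\xi$ is a fixed point.}
For a prime divisor $E$, set $c_E=\ell(t(E))$. This number vanishes only if $t(E)=0$. If $c_E>0$, we claim that
\begin{equation}\label{e:lim}
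\lambda^{-n}\ord_E(f^{n*}g)\longrightarrow c_E\,v(g)\qquad\text{for all }g\in\CC(X)^*.
\end{equation}
This is clear for monomials. The limits obtained for distinct monomials are distinct. So for a Laurent polynomial and large $n$, the order is the minimum of the orders of its terms, and the claim follows.

Choose an affine neighbourhood of $\xi$ whose ring is generated by functions vanishing at $\xi$, and apply \eqref{e:lim} to these generators. We see that $f^n_*\ord_E$ has centre $\xi$ for all large $n$. Divisors with $c_E>0$ exist, since the $t(E)$ generate $N_\RR$ as a cone. By stability, $f$ is regular at $\xi$ and $f(\xi)=\xi$.

\smallskip
\emph{Step 2: if $E$ contains $\xi$ and $t(E)\ne0$, then $c_E>0$.}
Let $S$ be the set of these divisors. By $\QQ$-factoriality, the space $D$ of $\QQ$-divisors through $\xi$ equals $(\CC(X)^*/\cO^*)\otimes\QQ$. So every prime divisor $E\ni\xi$ has a value $v(E)>0$, and
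$$v(g)=\sum_{E\ni\xi}\ord_E(g)\,v(E)\qquad\text{for all }g\in\CC(X)^*.$$
Applied to monomials, this gives $w=\sum_{E\in S}v(E)\,t(E)$. Therefore
\begin{equation}\label{e:one}
\sum_{E\in S}c_E\,v(E)=1.
\end{equation}
Now take a nonzero $g\in\fm$. Since $f^{n*}g\in\cO$, we have
$$\lambda^nv(g)=v(f^{n*}g)\ge\sum_{E\in S,\ c_E>0}\ord_E(f^{n*}g)\,v(E).$$
Dividing by $\lambda^nv(g)$ and using \eqref{e:lim}, we find that the positive terms in \eqref{e:one} add up to at most $1$. So there is no negative term.

\smallskip
\emph{Step 3: the matrix $B$.}
By Step 1, $f^*$ acts linearly on $D$ and preserves effective divisors. By Step 2, there is $m\in M$ with $\langle m,t(E)\rangle>0$ for all $E\in S$. Near $\xi$, the divisor of $x^m$ is effective with support exactly $S$. Its pull-back is the divisor of a monomial, and so is supported in $S$.

It follows that $f^*$ preserves $\QQ^S\subset D$, and acts there by a nonnegative rational matrix $B$. This matrix is integral when $\cO$ is factorial. For large $n$, all the valuations $f^n_*\ord_E$, $E\in S$, have centre $\xi$. Then all entries of $B^n$ are positive, so $B$ is primitive. In the toric case, $\xi$ is the fixed point of a simplicial cone, and $S$ has $d$ elements.

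\smallskip
\emph{Step 4: the spectrum of $B$.}
Define a homomorphism $\ini:\CC(X)^*\to M$ by $v(g)=\langle\ini(g),w\rangle$. It vanishes on $\cO^*$, and satisfies $\ini(x^m)=m$ and $\ini(f^*g)=\tA\ini(g)$. It thus induces a surjection $\QQ^S\to M_\QQ$ that intertwines $B$ and $\tA$. It remains to prove that $B$ is nilpotent on the kernel.

Let $\ini(g)=0$. Up to a constant, $g$ is a quotient of two Laurent polynomials of the form $1+\sum a_mx^m$, where all the exponents satisfy $\langle m,w\rangle>0$. For such an exponent and for $E\in S$, Step 2 gives
$$\lambda^{-n}\ord_E(f^{n*}x^m)\longrightarrow c_E\langle m,w\rangle>0.$$
So for large $n$, the monomial $f^{n*}x^m$ has no pole through $\xi$. It belongs to $\cO$ by normality, and to $\fm$ because its value under $v$ is positive. Hence $f^{n*}g$ is a unit of $\cO$, and its class in $D$ is zero.
\end{proof}

We now prove (4). Its negative part follows from (3). Let $d=3$, and let the spectrum of $A$ be real.

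\smallskip
\emph{The characteristic polynomial is reducible.}
The indecomposable summands of $N_\QQ$ are then Jordan blocks with a rational eigenvalue, or planes with two real quadratic eigenvalues. On each of them, $A$ or $-A$ is nonnegative in a suitable rational basis. This is clear for a Jordan block. On a plane, we may change the sign so that the characteristic polynomial is $z^2-sz+\delta$ with $s\ge0$ and $4\delta\le s^2$. It is then the characteristic polynomial of the nonnegative integral matrix
\begin{equation}\label{e:two}
\begin{bmatrix}a&1\\a(s-a)-\delta&s-a\end{bmatrix},\qquad a=\lfloor s/2\rfloor.
\end{equation}
Lemma~\ref{l:crit} applies to the product of the fans of orthants.

\smallskip
\emph{The characteristic polynomial $P$ is irreducible.}
Then $P$ cannot have two opposite roots, for it would be an odd polynomial. So $A$ or $-A$ is of Perron type.

Suppose first that $A$ is of Perron type, with eigenvalues $\mu_1>\mu_2>\mu_3$ and trace $s\ge0$. Note that $\mu_2<s$, since $\mu_1+\mu_3>0$. For rational numbers $a,b$ with $a+2b=s$, the polynomial $P$ is the characteristic polynomial of
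$$\begin{bmatrix}a&1&0\\0&b&1\\-P(a)&c&b\end{bmatrix},\qquad c=\tfrac12\big(\mu_1^2+\mu_2^2+\mu_3^2-a^2-2b^2\big).$$
If $s\le\mu_1$, take $a=s$. If $s>\mu_1$, take $a$ slightly smaller than $\mu_1$. In both cases $a,b\ge0$, and $P(a)\le0$ because $\mu_2<a\le\mu_1$. We also have $c\ge0$: in the first case because $s^2\le\mu_1^2$, and in the second because $(\mu_2+\mu_3)^2/2<\mu_2^2+\mu_3^2$. As $P$ is irreducible, $A$ is conjugate over $\QQ$ to this nonnegative matrix, and Lemma~\ref{l:crit} applies.

Suppose finally that $-A$ is of Perron type. Then $A^2$ is of Perron type and has positive trace. By the previous case, it preserves a simplicial cone $\sigma$ of dimension three. The corresponding nonnegative matrix is irreducible, so its Perron eigenvectors are positive and $\sigma$ is good. Replacing $\sigma$ by $A^{2n}\sigma$, we may assume that $\sigma$ and $A\sigma$ are close to two opposite rays, which they contain in their interiors. Lemmas~\ref{l:fan} and~\ref{l:crit} apply to the invariant family $\{\sigma,A\sigma\}$, and give a simplicial fan.

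The main theorem is proved.

\section{Some examples}

\begin{example}\label{ex:two}
For $d=2$, under the hypothesis of (1), the map $f$ lifts through an isogeny to an AS map of a smooth toric surface.

If the spectrum is real, then $A$ is scalar, or $\pm A$ is conjugate over $\QQ$ to \eqref{e:two}; the surface is $\PP^1\times\PP^1$. If the eigenvalues are purely imaginary, the companion matrix preserves the fan of $\PP^1\times\PP^1$. In the remaining cases, $A$ is conjugate to a multiplication in $\ZZ[i]$ or in $\ZZ[e^{2i\pi/3}]$. It preserves the regular fan whose rays have arguments in $\frac\pi4\ZZ$, respectively $\frac\pi6\ZZ$.
\end{example}

\begin{example}
The map $(x,y,z)\mapsto(y,z,x^{11}y^8/z)$ has characteristic polynomial $(u-3)(u+2)^2+1$. It has one root in each of the intervals $(-5/2,-2)$, $(-2,-1)$ and $(5/2,3)$. The matrix is thus of Perron type, and its trace is $-1$. The map is AS on a normal toric variety, but on no smooth or $\QQ$-factorial ramified cover.

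The same holds for the \emph{birational} map
$$(x_1,x_2,x_3,x_4)\mapsto(x_2,x_3,x_4,x_1x_2^{12}x_3^8/x_4).$$
Its characteristic polynomial $u(u-3)(u+2)^2-1$ has one root in each of $(-3,-2)$, $(-2,-1)$, $(-1,0)$ and $(3,4)$, and the trace is $-1$. It is irreducible, because a factorization $(u^2+au+1)(u^2+bu-1)$ would require $a+b=1$ and $b-a=-12$.
\end{example}

\begin{example}
The iterate in (1) cannot be bounded, even for $d=3$. Given $k\ge2$, choose $\varrho<1$ with $2\varrho^{k!}>1$. Approximate the cubic with roots $1$ and $\varrho e^{\pm i\pi/k!}$ by an irreducible rational cubic, and rescale the roots to make it monic and integral. Its companion matrix $A$ is of Perron type, and $\tr A^{k!}<0$. By (3), none of $f,f^2,\dots,f^k$ is AS on a $\QQ$-factorial ramified cover.
\end{example}

Our last example requires a construction. Put $\kappa=(1,-1,1,-1)$ and $N=\ZZ^4/\ZZ\kappa$, and let $\rho_1,\dots,\rho_4$ be the images of the standard basis. They generate a cone $\sigma$ over a square. Let $\tau\subset\sigma$ be the image of
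$$\{g\in\RR_+^4:\ g_1+g_3=g_2+g_4\}.$$
This is the cone over the square whose vertices are the midpoints of the sides.

\begin{proposition}\label{p:nontoric}
If $A$ is of Perron type and maps $\sigma\setminus\{0\}$ into $\Int\tau$, then $f$ is AS on a $\QQ$-factorial projective threefold birational to $T$.
\end{proposition}

\begin{proof}
Let $X_0$ be the toric variety of a fan adapted to $\{\sigma,-\sigma\}$, given by Lemma~\ref{l:fan}. The other cones of this fan are simplicial. They are even regular, since any three of the $\rho_i$ form a basis of $N$. So $X_0$ is smooth outside the two fixed points $p\in U_\sigma$ and $p'\in U_{-\sigma}$. Write $D_i$ and $D_i'$ for the divisors of $\rho_i$ and $-\rho_i$.

Grade $\CC[z_1,\dots,z_4]=\bigoplus_jR_j$ by $\deg z^e=\langle\kappa,e\rangle$. Then $U_\sigma=\operatorname{Spec}R_0$, and the ideal $\fm$ of $p$ is generated by $z_1z_2$, $z_2z_3$, $z_3z_4$, $z_4z_1$. Over $U_\sigma\setminus\{p\}$, the quotient map $\CC^4\to U_\sigma$ is a $\CC^*$-torsor. Its fibre over $p$ is $\{z_1=z_3=0\}\cup\{z_2=z_4=0\}$.

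\smallskip
\emph{A curve.}
Let $H$ be an ample invariant Cartier divisor. Consider sections $s_+$ and $s_-$ of
$$\cO(D_1+D_3+D_1'+D_3'+kH)\quad\text{and}\quad\cO(D_2+D_4+D_2'+D_4'+kH).$$
Trivialize $\cO(kH)$ on $U_\sigma$ by a monomial. There we have $s_+=F_+/(z_1z_3)$ and $s_-=F_-/(z_2z_4)$, with $F_\pm\in R_{\pm2}$. We impose
\begin{equation}\label{e:jet}
F_+\in z_1z_3+\fm^nR_2,\qquad F_-\in z_2z_4+\fm^nR_{-2},
\end{equation}
together with the symmetric conditions at $p'$.

The generators of $\fm$ are positive on $\Int\sigma$, and the $R_0$-modules $R_{\pm2}$ are finitely generated. We may therefore fix $n\ge1$ so large that every monomial of $s_\pm-1$ has its exponent positive on $A\sigma\setminus\{0\}$. Next take $k$ large. Sections satisfying our conditions then exist, and those vanishing to order $n$ at $p$ and $p'$ embed $X_0\setminus\{p,p'\}$. We choose $s_\pm$ general. By Bertini's theorem,
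$$Z=\{s_+=s_-=0\}\subset X_0\setminus\{p,p'\}$$
is a smooth irreducible curve that meets $T$.

\smallskip
\emph{A chart.}
The subgroup $\mu_4\subset\CC^*$ preserves the hypersurface $\widetilde Y=\{F_+=F_-\}\subset\CC^4$, and acts freely outside the origin. Let $Y=\widetilde Y/\mu_4$, and let $y\in Y$ be the image of the origin.

Locally over $U_\sigma\setminus\{p\}$, the variety $Y$ has equation $us_+=s_-$ with $u\in\CC^*$, where $s_\pm$ now denote local equations of the two sections. So there it is an open subset of the blow-up of $Z$. By \eqref{e:jet}, the fibre of $\widetilde Y$ over $p$ is the union of the four coordinate axes, and the origin is an ordinary double point. As $\widetilde Y$ is a hypersurface, it follows that $Y$ is irreducible and normal, that $Y\to U_\sigma$ is birational, and that $y$ is an isolated singularity.

No divisor of $Y$ lies over $p$. The prime divisors of $Y$ are thus strict transforms of the $D_i$, strict transforms of hypersurfaces of $T$, and the exceptional divisor $E$ over $Z$. The function $z_i^4$ vanishes exactly on the strict transform of $D_i$, and $F_+F_-$ vanishes exactly on $E$. Up to these divisors, a hypersurface of $T$ is the divisor of a Laurent polynomial. Hence $Y$ is $\QQ$-factorial.

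\smallskip
\emph{The model.}
The ring of $Y$ is generated over $R_0$ by $R_4$ and $R_{-4}$. Since $F_+=F_-$ on $\widetilde Y$, this shows that $Y$ is the chart associated with $F_+F_-$ in the blow-up of the ideal
$$J=(F_+F_-,\ R_4F_-^2,\ R_{-4}F_+^2)\subset R_0.$$
Outside $p$, this ideal is the square of the ideal of $Z$. It therefore glues with the latter, and with its counterpart at $p'$, to an ideal sheaf on $X_0$.

Blow up this sheaf, and resolve all singularities except the isolated point $y$ and its counterpart $y'$. We obtain a $\QQ$-factorial projective variety $X\to X_0$, which is the blow-up of $Z$ over $X_0\setminus\{p,p'\}$.

\smallskip
\emph{Stability.}
The maximal ideal of $y$ is generated by the monomials $z^e\ne1$ whose degree $4j$ is divisible by four. On $Y$ we have $z^\kappa=s_-/s_+$. Hence
$$z^e=x^m(s_-/s_+)^j,\qquad m=e-j\kappa\in M.$$
A point of $\Int\tau$ is represented by a vector $g$ with positive entries and $\langle\kappa,g\rangle=0$. So $\langle m,g\rangle=\langle e,g\rangle>0$, and $\tA m$ is positive on $\sigma\setminus\{0\}$. Thus $f^*x^m$ is regular on $U_\sigma$ and vanishes on $U_\sigma\setminus T$. By the choice of $n$, the same is true of $f^*s_\pm-1$.

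Consequently $f$ is regular at every point of $X$ lying over $U_\sigma\setminus T$, and sends it to $y$. In particular $f(y)=y$. The same holds for $-\sigma$ and $y'$. This settles all the prime divisors of $X$ that lie over $X_0\setminus T$.

The remaining prime divisors are $E$ and the strict transforms of hypersurfaces of $T$. Their images under $f^j$, $j\ge1$, are the curves $f^j(Z\cap T)$ and hypersurfaces of $T$. By Lemma~\ref{l:per}, the generic points of all these images lie in $T\setminus Z$, over which $X\to X_0$ is an isomorphism. So $f$ is regular at each of them.
\end{proof}

\begin{example}\label{ex:nontoric}
The matrix on the left below kills $\kappa$, and its columns are positive and orthogonal to $\kappa$. It therefore induces an endomorphism $A$ of $N$ that maps $\sigma\setminus\{0\}$ into $\Int\tau$. On the right, $A$ is written in the basis $\rho_1,\rho_2,\rho_3$:
$$\begin{bmatrix}9&2&1&8\\9&9&1&1\\1&8&8&1\\1&1&8&8\end{bmatrix},\qquad
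A=\begin{bmatrix}10&3&9\\8&8&-7\\2&9&16\end{bmatrix}.$$
The characteristic polynomial of $A$ is $u^3-34u^2+389u-1988$. It has a single real root, which lies in $(19,20)$, and the other two roots have modulus less than $11$. So $A$ is of Perron type. By Proposition~\ref{p:nontoric}, the map $f$ has a stable $\QQ$-factorial model.

On the other hand, a nonnegative matrix $B$ of size three satisfies the inequality
$$(\tr B)^2\le3\sum_ib_{ii}^2\le3\tr B^2$$
of Loewy and London \cite{LL}. Here $(\tr A)^2=1156$, while $3\tr A^2=1134$. By Proposition~\ref{p:trace}, $f$ is not AS on any $\QQ$-factorial projective toric compactification of $T$, even after an isogeny.
\end{example}

\end{document}
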